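\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Rigidly rotating shells with flat interior]{Rigidly rotating mass shells with flat interior in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary, axisymmetric, asymptotically flat solutions of Einstein's equations in which a thin shell of matter encloses a region of Minkowski space. From a third-order expansion, Pfister and Braun concluded in 1986 that such a shell cannot rotate rigidly. We prove that it can. Every static spherical shell, however close to its Schwarzschild radius, belongs to a locally unique family of exact, rigidly rotating shells with flat interior. The family is analytic in the angular velocity, and its slowly rotating members are oblate. It extends to a global curve which either closes up or degenerates. The proof treats the shell as a free boundary and reduces the junction conditions to a nonlinear Riemann--Hilbert problem, whose linearisation is inverted by a triangular structure and a sign estimate valid for all multipoles.
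\end{abstract}

\maketitle

\section{Introduction}

Whether rotating masses can produce the inertial forces of a rotating frame is one of the oldest questions in general relativity. Thirring \cite{Th} computed the weak field inside a rotating spherical shell. He found a Coriolis force, but his centrifugal force had the wrong form, with a spurious component along the axis. Brill and Cohen \cite{BC} treated shells of arbitrary mass to first order in the angular velocity, where no centrifugal force appears. Pfister and Braun \cite{PB85} observed that both forces are correct precisely when the interior of the shell is \emph{flat}, and achieved this to second order with a prolate shell. At third order they found that their shell had to rotate differentially, and concluded that ``a mass shell with flat interior cannot rotate rigidly'' \cite{PB86}; see also \cite{Pf89,PK}. All of these results are perturbative.

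The main difficulty in going further is that the shell is a free boundary with an unusual boundary condition. Its meridian, computed from the exterior metric, must be embedded isometrically in the flat interior, and the curvature of this embedding enters the equation for rigid rotation. The resulting condition is singular on the axis. In this paper we rewrite it as a nonlinear oblique derivative condition for a single harmonic function, with coefficients that are one derivative smoother than the other terms. Its linearisations are then compact perturbations of classical Riemann--Hilbert operators.

Using this formulation we construct exact rigidly rotating shells with flat interior, for every value of the compactness. Inside them, distant observers see exactly the Coriolis and centrifugal forces of a uniformly rotating frame. To our knowledge these are the first exact asymptotically flat solutions with a rigidly rotating shell and a flat interior.

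\subsection{Statement of the main result}

We use units with $G=c=1$. The \emph{interior} is $\R\times D$, where $D\subset\R^3$ is a smooth ball invariant under rotations about the $Z$-axis and under $Z\mapsto-Z$. In cylindrical coordinates it carries the flat metric
\begin{equation}\label{eq:int}
 g^-=-N^2dt^2+R^2(d\varphi-\omega\,dt)^2+dR^2+dZ^2 .
\end{equation}
Here $N\in(0,1)$ and $\omega$ are constants. The \emph{exterior} is an asymptotically flat vacuum metric with the same symmetries, which we write as
\begin{equation}\label{eq:ext}
 g^+=-N^2e^{2u}dt^2+N^{-2}e^{-2u}\Big(e^{2K}(dr^2+r^2d\theta^2)+\rho^2(d\varphi-\omega W\,dt)^2\Big),\qquad r\ge1 .
\end{equation}
The functions $u,K,\rho,W$ depend on $(r,\theta)$, and the coordinates are non-rotating at infinity. Thus $\omega$ is the angular velocity of the interior inertial frames as seen from far away. We fix the unit of length by requiring $\rho\sim r\sin\theta$ as $r\to\infty$.

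The two regions are joined by identifying $\R\times\partial D$ with $\{r=1\}$, keeping $t$ and $\varphi$. They must induce the same metric $h$ there. The surface stress--energy tensor is then given by Israel's formula \cite{Is},
\[
 8\pi\Theta=-[\mathrm{II}]+h\operatorname{tr}_h[\mathrm{II}],
\]
where $[\mathrm{II}]$ is the exterior minus the interior second fundamental form. The shell \emph{rotates rigidly} with angular velocity $\Omega$ if $\Omega$ is constant and
\begin{equation}\label{eq:rigid}
 \partial_t+\Omega\,\partial_\varphi\ \text{ is a timelike eigenvector of $\Theta$ at every point of the shell.}
\end{equation}
We call such a spacetime a \emph{rigid shell}. As in the works cited above, no equation of state is imposed, and the two principal pressures may differ.

It is convenient to define $m\in(0,1)$ by $N=(1-m)/(1+m)$. The static spherical shell with this value of $N$ has mass $M=2m$ and area radius $R_0=(1+m)^2$. Its compactness $2M/R_0=1-N^2$ takes every value in $(0,1)$.

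\begin{thm}\label{thm:main}
Fix $N\in(0,1)$ and $\alpha\in(0,1)$. There is a family of smooth rigid shells, one for each sufficiently small $\Omega$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At $\Omega=0$ the shell is the static spherical one. The potentials $\rho,u,W$ are real-analytic functions of $\Omega$ with values in weighted $C^{2,\alpha}$ spaces, so their slow-rotation series converge. Moreover
\[
 \omega=\frac{4m(2-m)}{(1+m)(3-m)}\,\Omega+O(\Omega^3).
\]
\item The family is locally unique. It contains every rigid shell with the same $N$ and with $\Omega\neq\omega$ whose data $(\Phi,a)$, defined in Section~\ref{sec:prelim}, are close enough to the static data.
\item The shells are oblate. The length of the equator divided by the length of a closed meridian is $1+c\,\Omega^2+O(\Omega^4)$, where $c=c(N)>0$.
\item The energy density and both pressures are positive. If $N>1/5$, the dominant energy condition holds.
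\end{enumerate}
\end{thm}

Our second theorem leaves the perturbative regime. It involves four functions on the shell, all defined in Section~\ref{sec:prelim}. The first, $v$, is the speed of the matter in the interior inertial frame. The functions $-\Lambda$ and $S$ are positive multiples of the meridional pressure and of the azimuthal principal curvature of $\partial D$. Finally $B=\rho/(r\sin\theta)$.

\begin{thm}\label{thm:global}
The family in Theorem~\ref{thm:main} extends to a continuous curve of smooth rigid shells, parametrised by $\tau\ge0$, which has a real-analytic reparametrisation near each point. Along it $0<\omega/\Omega<1$ whenever $\Omega\ne0$. Either the curve is a closed loop, or
\begin{equation}\label{eq:alt}
 \min\Big\{\inf(1-v^2),\ \inf(-\Lambda),\ \inf S,\ \inf B,\ \frac1{1+\|\Phi-\Phi_*\|_X}\Big\}\longrightarrow0\qquad\text{as }\tau\to\infty .
\end{equation}
\end{thm}

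The first four terms in \eqref{eq:alt} correspond to the matter reaching the speed of light, the meridional pressure vanishing, the embedding in the flat interior degenerating, and the shell collapsing onto the axis. The last is blow-up of the potentials or of the ratio $\omega/(\Omega-\omega)$. We do not determine which alternative occurs.

Theorem~\ref{thm:main} shows that the conclusion of \cite{PB86} does not hold for general shells. We do not re-examine the computation there, which is made within a particular ansatz for the metric and the shell, and we do not claim that it fails within that ansatz. By (iii), our shells differ from those of \cite{PB85} already at second order. Flatness of the interior in fact leaves a whole function free, and every rotation law close to the rigid one can be realised; see Remark~\ref{rk:law}.

\subsection{On the reformulation as a Riemann--Hilbert problem}

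Only the exterior is parametrised conformally in \eqref{eq:ext}. A conformal parametrisation of the interior would in general disagree with it on the shell by an unknown circle diffeomorphism, and requiring agreement would restrict the shape of the shell. The same mismatch arises at the interface between two fluid layers \cite{DMSW}. In our problem the interior is flat, so we can reconstruct it by a quadrature and eliminate it.

What remains is a boundary condition for the harmonic function $\rho$. The direction of the derivative in its linearisation is tangent to the shell at some points, so the standard theory of oblique derivative problems does not apply. In two dimensions this only changes the Fredholm index. As in \cite{DMSW}, we find the index by deforming the elliptic symbol to an explicit one.

\subsection{Related work}

De la Cruz and Israel \cite{CI} matched a flat interior to the Kerr metric through third order in the angular momentum. Exact static shells with flat interior need not be spherical \cite{Ba}. Exact rotating examples are known for infinite cylinders, which are not asymptotically flat \cite{Fr,Em,KLB}. The history of the problem is surveyed in \cite{PK}.

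On the rigorous side, Schaudt and Pfister \cite{SP} solved Dirichlet problems for the stationary axisymmetric equations with small data. Rotating fluid and elastic bodies near the Newtonian limit were constructed in \cite{He,ABS}. For rotating elastic shells the cavity need not be flat; see \cite{Le}. We use the familiar fact that slow-rotation perturbations of spherical bodies are polynomial in $\cos\theta$, which underlies the expansions in \cite{Ha,PB85} and, for shells with an anti-de Sitter interior, the recent high-order computations in \cite{DG}. Analytic global continuation is due to Dancer \cite{Da} and Buffoni and Toland \cite{BT}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} reformulates the problem, shows that solutions of the new problem give rigid shells, and states an abstract continuation theorem. The later sections verify its hypotheses. Section~\ref{sec:fred} proves that the linearised operators are Fredholm of index $0$. Section~\ref{sec:local} proves invertibility at the static shell, and Section~\ref{sec:shape} uses the same computation to find the shape. Section~\ref{sec:reg} establishes regularity and compactness and completes the proofs.

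\section{Preliminaries}\label{sec:prelim}

\subsection{Reformulation}

We regard $(r,\theta)$ as polar coordinates on the plane domain $\D=\{r>1\}$, with $\theta\in\T=\R/2\pi\mathbb Z$, and $\nabla$ is the Euclidean gradient there. All potentials are invariant under $\theta\mapsto\pi-\theta$. The function $\rho$ is odd in $\theta$ and the others are even. Put
\[
 \varpi=r\sin\theta,\qquad B=\rho/\varpi,\qquad x=\cos\theta,\qquad \gamma=K-\log|\nabla\rho| .
\]
We replace $\omega$ and $\Omega$ by parameters $a$ and $\lambda$ with
\begin{equation}\label{eq:param}
 \omega=2\lambda N^2a,\qquad \Omega=(1+2\lambda)N^2a .
\end{equation}

Let $\Delta_n$ be the Laplacian of $\R^n$ acting on axisymmetric functions, with $\varpi$ the distance to the axis. The vacuum equations \cite[Chapter 19]{Ex} say that $\rho$ is harmonic in $\D$, that
\begin{subequations}\label{eq:field}
\begin{align}
 \Delta_3u&=-\nabla\log B\cdot\nabla u+2\lambda^2a^2\rho^2e^{-4u}|\nabla W|^2,\label{eq:u}\\
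 \Delta_5W&=-\nabla(3\log B-4u)\cdot\nabla W,\label{eq:W}
\end{align}
\end{subequations}
and that
\begin{equation}\label{eq:gamma}
 |\nabla\rho|^2d\gamma=\rho\big(2(\nabla\rho\cdot\nabla u)\,du-|\nabla u|^2d\rho\big)-\lambda^2a^2\rho^3e^{-4u}\big(2(\nabla\rho\cdot\nabla W)\,dW-|\nabla W|^2d\rho\big).
\end{equation}
Equations \eqref{eq:field} are the integrability conditions for \eqref{eq:gamma}, and regularity requires $\gamma=0$ on the axis. Matching the $(t,\varphi)$ components of the metric, and asymptotic flatness, give $R=\rho/N$ on the shell and
\begin{equation}\label{eq:bc}
 u=0,\ W=1\ \text{ on } r=1,\qquad u\to-\log N,\ W\to0\ \text{ as } r\to\infty .
\end{equation}
In particular \eqref{eq:gamma} reduces on the shell to
\begin{equation}\label{eq:gshell}
 \gamma(\theta)=-\int_0^\theta\frac{q\,\rho\rho_\theta}{|\nabla\rho|^2}\,d\theta',\qquad q=u_r^2-\lambda^2a^2\rho^2W_r^2 .
\end{equation}

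Define $S$ on the shell by $Z_\theta=-\rho S/N$. The $\theta\theta$ components of the metric match exactly when
\begin{equation}\label{eq:match}
 \rho^2S^2+\rho_\theta^2=e^{2K}.
\end{equation}

To express \eqref{eq:rigid}, use the orthonormal frame $e_0=N^{-1}(\partial_t+\omega\partial_\varphi)$, $e_1=R^{-1}\partial_\varphi$, $e_2=Ne^{-K}\partial_\theta$. The vector in \eqref{eq:rigid} is proportional to $e_0+ve_1$, where $v=a\rho$. The exterior unit normal is $Ne^{-K}\partial_r$, and the azimuthal curvature of $\partial D$ is $Ne^{-K}S$. From $\mathrm{II}=\frac12\partial_ng$ we get $[\mathrm{II}]_{02}=[\mathrm{II}]_{12}=0$ and
\[
 \frac{e^K}{N}[\mathrm{II}]_{00}=-u_r,\qquad \frac{e^K}{N}[\mathrm{II}]_{11}=\frac{\rho_r}\rho-u_r-S,\qquad \frac{e^K}{N}[\mathrm{II}]_{01}=-\lambda vW_r .
\]
The vector $e_0+ve_1$ is an eigenvector of $\Theta$ if and only if
\[
 v\big([\mathrm{II}]_{00}+[\mathrm{II}]_{11}\big)+(1+v^2)[\mathrm{II}]_{01}=0 .
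\]
This is automatic when $a=0$. For $a\neq0$ it is equivalent to
\begin{equation}\label{eq:S}
 S=\frac{\rho_r}\rho+\Lambda,\qquad\text{where}\quad \Lambda=-\lambda(1+a^2\rho^2)W_r-2u_r .
\end{equation}
We impose \eqref{eq:S} for $a=0$ as well. Note that then $8\pi\Theta_{22}=-Ne^{-K}\Lambda$.

From now on we take \eqref{eq:S} as the definition of $S$. The only remaining condition is \eqref{eq:match}, which reads
\begin{equation}\label{eq:E}
 E:=\frac{(\rho_r+\rho\Lambda)^2+\rho_\theta^2-e^{2K}}{\rho^2}=g|\nabla\rho|^2+2\Lambda\frac{\rho_r}\rho+\Lambda^2=0,\qquad g:=\frac{1-e^{2\gamma}}{\rho^2}.
\end{equation}
If $\Lambda\ne0$, multiplication by $\rho/2\Lambda$ puts it in the form
\begin{equation}\label{eq:RH}
 \rho_r+A|\nabla\rho|^2+C=0\quad\text{on }r=1,\qquad A=\frac{\rho g}{2\Lambda},\quad C=\frac{\rho\Lambda}2 .
\end{equation}

\subsection{Static solutions}

Let $B_0=1-m^2$ and $\xi=\frac12(r/m+m/r)$, and let $\xi_0$ be the value of $\xi$ at $r=1$. For $a=0$ the problem is solved by $\Phi_*=(\rho_*,\lambda_*,u_*,W_*)$, where
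\[
 \rho_*=\Big(r-\frac{m^2}r\Big)\sin\theta,\quad \lambda_*=\frac{2m(2-m)}{3(1-m)^2},\quad u_*=\log\frac{r-m}{N(r+m)},\quad W_*=\Big(\frac{\xi_0+1}{\xi+1}\Big)^3 .
\]
The exterior is the Schwarzschild metric in isotropic coordinates. To verify \eqref{eq:match}, and for later use, we record that on $r=1$
\begin{equation}\label{eq:static}
\begin{gathered}
 u_{*r}=\frac{2m}{B_0},\qquad -\lambda_*W_{*r}=\frac{2m(2-m)}{B_0},\qquad \Lambda_*=-\frac{2m^2}{B_0},\qquad S_*=1,\\
 e^{K_*}=B_0,\qquad |\nabla\rho_*|^2=(1+m^2)^2-4m^2x^2=:D_* .
\end{gathered}
\end{equation}

\subsection{Notation}

Let $C^{k,\alpha}_\delta$ be the usual weighted H\"older space of even functions on $\overline\D$ whose $j$th derivatives are $O(r^{-\delta-j})$. Its elements may be viewed as axisymmetric functions on $\R^3$ or $\R^5$, with equivalent norms. A ring marks the subspace vanishing on $r=1$. Schauder theory and the barrier $r^{-\delta}$ show that
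\begin{equation}\label{eq:iso}
 \Delta_n\colon\mathring C^{k+2,\alpha}_\delta\to C^{k,\alpha}_{\delta+2}\ \text{ is an isomorphism for }0<\delta<n-2 .
\end{equation}
All functions are understood to be invariant under $\theta\mapsto\pi-\theta$. We identify $\rho-\rho_*$ with its values on $r=1$, of which it is the bounded harmonic extension. We look for $\Phi=(\rho,\lambda,u,W)\in\Phi_*+X$, where
\[
 X=C^{2,\alpha}_{\rm odd}(\T)\times\R\times\mathring C^{2,\alpha}_{1/2}\times\mathring C^{2,\alpha}_{5/2},\qquad Y=\mathring C^{2,\alpha}_{1/2}\times\mathring C^{2,\alpha}_{5/2}\times C^{1,\alpha}_{\rm odd}(\T).
\]

For such $\Phi$ we have $B-1\in C^{1,\alpha}_2$. If $B>0$, the right-hand sides of \eqref{eq:u} and \eqref{eq:W} lie in $C^{0,\alpha}_{9/2}$ and $C^{0,\alpha}_5$. Let $\hat u$ and $\hat W$ solve the Poisson equations with these right-hand sides and the boundary conditions \eqref{eq:bc}. \emph{In the formulas for $q,\gamma,\Lambda,S,g,A,C$ on the shell we always use $\hat u_r,\hat W_r$ in place of $u_r,W_r$.} This changes nothing at solutions.

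Let $\U$ be the open set of $(\Phi,a)$ such that $B>0$ on $\overline\D$ and
\[
 \Lambda<0,\qquad S>0,\qquad a^2\rho^2<1\qquad\text{on } r=1 .
\]
It contains $(\Phi_*,0)$. In $\U$ we have $\rho_r>0$ on the shell for $0<\theta<\pi$, and $|\rho_\theta|=B>0$ at the poles. Hence $\nabla\rho\neq0$ on $r=1$. Our problem is $\F(\Phi,a)=0$, where
\[
 \F\colon\U\to Y,\qquad \F(\Phi,a)=\big(u-\hat u,\ W-\hat W,\ \rho_r+A|\nabla\rho|^2+C\big).
\]
Lemma~\ref{lem:gain} will show that $\F$ is well defined and real-analytic.

\subsection{Correspondence to physical solutions}

\begin{lem}\label{lem:phys}
Every zero of $\F$ in $\U$ defines a smooth rigid shell, with $\omega$ and $\Omega$ given by \eqref{eq:param}.
\end{lem}

\begin{proof}
The potentials are smooth up to $r=1$ by Lemma~\ref{lem:smooth} below. Write $\zeta=re^{i\theta}$ and $\rho=\Im F(\zeta)$, where $F=z+i\rho=\zeta+O(1/\zeta)$ is holomorphic and odd, with real coefficients. On the upper half of the unit circle $\rho>0$ and $z_\theta=-\rho_r<0$. So $F$ maps the circle onto a positively oriented Jordan curve. By the argument principle $F$ is univalent, and $\nabla\rho\ne0$ throughout $\overline\D$.

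We can now integrate \eqref{eq:gamma}. Since $d\gamma$ vanishes on the axis and is invariant under the equatorial reflection, $\gamma$ can be chosen to vanish on both halves of the axis. It then agrees with \eqref{eq:gshell} on the shell, and \eqref{eq:ext} is a smooth vacuum metric. The decay of the right-hand sides in \eqref{eq:field} gives $u+\log N=O(r^{-1})$ and $W=O(r^{-3})$, with corresponding bounds on derivatives. Then $\gamma=O(r^{-2})$, and the metric is asymptotically flat.

Set $R=\rho/N$, and let $Z$ solve $Z_\theta=-\rho S/N$ with $Z(\pi/2)=0$. Then $R$ is odd in $\theta$ with $R_\theta\neq0$ at the poles, while $Z$ is even and strictly decreasing on $[0,\pi]$. Thus $(R,Z)$ is the profile of a smooth embedded sphere $\partial D$. By \eqref{eq:match} the induced metrics agree, and \eqref{eq:S} together with $v^2<1$ gives \eqref{eq:rigid}.
\end{proof}

\subsection{An abstract global continuation theorem}

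We use the analytic theory of \cite{Da} and \cite[Theorem~9.1.1]{BT}, in the form of a global implicit function theorem; see \cite[Appendix~B]{CWW}.

\begin{thm}\label{thm:abs}
Let $X,Y$ be Banach spaces, let $\U\subset(\Phi_*+X)\times\R$ be open, and let $\F\colon\U\to Y$ be real-analytic with $\F(\Phi_*,0)=0$. Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D_\Phi\F$ is Fredholm of index $0$ at every zero of $\F$.
\item $D_\Phi\F(\Phi_*,0)$ is invertible.
\item There are compact sets $\mathcal E_1\subset\mathcal E_2\subset\cdots$ of zeros such that each zero has a relative neighbourhood in $\F^{-1}(0)$ contained in some $\mathcal E_n$.
\end{enumerate}
Then the zeros near $(\Phi_*,0)$ form an analytic curve $(\Phi(a),a)$. Its half with $a\ge0$ extends to a continuous curve of zeros, parametrised by $\tau\geq0$, with local analytic reparametrisations. This curve is either a closed loop, or for each $n$ lies outside $\mathcal E_n$ for all large $\tau$.
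\end{thm}

\section{Fredholm properties}\label{sec:fred}

In this section we verify hypothesis (a). The first step is to show that the coefficients in \eqref{eq:RH} are as regular as $\rho$ itself, even at the poles.

\subsection{Regularity of the coefficients}

\begin{lem}\label{lem:gain}
Let $k\ge1$ and $(\Phi,a)\in\U$, and suppose that $\rho,u,W$ are $C^{k+1,\alpha}$ up to $r=1$. Then $A,C\in C^{k+1,\alpha}(\T)$. Their norms are controlled by those of $\Phi$ and $a$ and by lower bounds for $B$, $|\Lambda|$ and $|\nabla\rho|$. The map $(\Phi,a)\mapsto(A,C)$ is real-analytic from $\U$ to $C^{2,\alpha}(\T)^2$, and so $\F$ is real-analytic.
\end{lem}

\begin{proof}
Let $\mathcal A^k$ be the space of even $\phi\in C^{k,\alpha}(\T)$ with $\phi\sin\theta\in C^{k+1,\alpha}$, or equivalently with $\phi'\sin\theta\in C^{k,\alpha}$. By the product and chain rules, $\mathcal A^k$ is a Banach algebra on which analytic functions act analytically. Clearly $B|_{r=1}\in\mathcal A^k$.

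Near $r=1$ we have $B\in C^{k,\alpha}$ and $\varpi\nabla B=\nabla\rho-B\nabla\varpi\in C^{k,\alpha}$. So the right-hand sides of \eqref{eq:field} are $C^{k-1,\alpha}$, and become $C^{k,\alpha}$ when multiplied by $\varpi$. Let $w$ be $\hat u$ or $\hat W$, with $n=3$ or $5$ respectively. Schauder theory in $\R^n$ gives $w\in C^{k+1,\alpha}$. The planar Laplacian of $\varpi w$ is
\[
 \varpi\Delta_nw+(4-n)\,\partial_\varpi w\in C^{k,\alpha},
\]
and $\varpi w$ is smooth on $r=1$. Planar Schauder theory gives $\varpi w\in C^{k+2,\alpha}$. Hence $\hat u_r$, $\hat W_r$ and $\Lambda$ lie in $\mathcal A^k$.

By \eqref{eq:gshell}, $\gamma\in C^{k+1,\alpha}$, and by symmetry $\gamma(\pi-\theta)=\gamma(\theta)$. Near $\theta=0$ we have $\gamma'=\theta\phi$ with $\phi\in C^{k,\alpha}$. Thus
\[
 \frac{\gamma}{\theta^2}=\int_0^1t\,\phi(t\theta)\,dt\qquad\text{and}\qquad\theta\Big(\frac\gamma{\theta^2}\Big)'=\phi-\frac{2\gamma}{\theta^2}
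\]
are both $C^{k,\alpha}$. Therefore $\gamma/\sin^2\theta\in\mathcal A^k$, and so $g\in\mathcal A^k$. Finally, $A$ and $C$ are $\sin\theta$ times the elements $Bg/2\Lambda$ and $B\Lambda/2$ of $\mathcal A^k$.

Each step was a bounded linear map, a product, or composition with an analytic function. This gives the bounds and the analyticity.
\end{proof}

\subsection{Fredholm index 0}

We denote linearised variables by dots, and recall two classical facts about the Riemann--Hilbert problem \cite{Mu}. Let $s\in C^{k,\alpha}(\T;\mathbb C)$ be nowhere zero, and let $H$ be bounded and holomorphic in $\D$ and H\"older continuous up to $r=1$. If $\Re(sH)\in C^{k,\alpha}(\T)$, then $H\in C^{k,\alpha}$, and
\begin{equation}\label{eq:schauder}
 \|H\|_{C^{k,\alpha}}\le c\big(\|\Re(sH)\|_{C^{k,\alpha}}+\|H\|_{C^0}\big).
\end{equation}
The constant depends only on $k$, $\alpha$, $\|s\|_{C^{k,\alpha}}$ and $\inf|s|$.

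\begin{prop}\label{prop:fred}
At every zero of $\F$, the operator $D_\Phi\F$ is Fredholm of index $0$.
\end{prop}

\begin{proof}
The third component of $D_\Phi\F\,\dot\Phi$ is
\begin{equation}\label{eq:split}
 \mathcal B\dot\rho+\dot A|\nabla\rho|^2+\dot C,\qquad\text{where}\quad\mathcal B\dot\rho=\dot\rho_r+2A\nabla\rho\cdot\nabla\dot\rho .
\end{equation}
By Lemma~\ref{lem:gain}, the terms with $\dot A$ and $\dot C$ are compact. The derivative of $(\hat u,\hat W)$ with respect to $(u,W)$ is also compact, since the right-hand sides in \eqref{eq:field} contain only first derivatives and decay faster than \eqref{eq:iso} requires. Up to a compact operator, $D_\Phi\F$ is therefore block triangular, with diagonal blocks the identity on $(\dot u,\dot W)$ and the map $(\dot\rho,\dot\lambda)\mapsto\mathcal B\dot\rho$. It remains to show that $\mathcal B\colon C^{2,\alpha}_{\rm odd}\to C^{1,\alpha}_{\rm odd}$ has index $-1$.

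On $r=1$ put $G=\rho_r-i\rho_\theta=-i\zeta F'$. Then $\mathcal B\dot\rho=\Re\big((1+2A\bar G)\dot G\big)$. By \eqref{eq:RH},
\begin{equation}\label{eq:symbol}
 (1+2A\bar G)\,G=-s,\qquad s:=\rho S+i\rho_\theta .
\end{equation}
Hence $\mathcal B\dot\rho=-\Re(sH)$ with $H=\dot F'/F'$. As $F'\neq0$, the map $\dot\rho\mapsto H$ is an isomorphism onto the space of $C^{1,\alpha}$ functions $H=\sum_{j\ge1}h_j\zeta^{-2j}$ with real $h_j$.

Now deform $s$ linearly to $s_1=\sin\theta+i\cos\theta$. Away from the poles, $\Re s$ and $\Re s_1$ have the same strict sign. At the poles, so do $\Im s$ and $\Im s_1$. The symbol therefore never vanishes, and the deformation respects the symmetries. By \eqref{eq:schauder} the operators along it are semi-Fredholm, so they share one index. Finally
\begin{equation}\label{eq:model}
 \Re(s_1H)=\sum_{j\ge1}h_j\sin\big((2j+1)\theta\big).
\end{equation}
This operator is injective, and its range is complemented by $\sin\theta$.
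\end{proof}

\section{Local continuation}\label{sec:local}

We now verify hypothesis (b). Put $\beta=\dot\rho/\rho_*$ and $B_*=1-m^2/r^2$. At $(\Phi_*,0)$ the linearised field equations are
\begin{equation}\label{eq:lin}
\begin{aligned}
 \dv\big(B_*(\nabla\dot u+\beta\nabla u_*)\big)&=0&&\text{in }\R^3,\\
 \dv\big(B_*^3e^{-4u_*}(\nabla\dot W+(3\beta-4\dot u)\nabla W_*)\big)&=0&&\text{in }\R^5,
\end{aligned}
\end{equation}
for $r>1$, with zero boundary values. The $(\dot u,\dot W)$ block of $D_\Phi\F$ is a compact perturbation of the identity. It is injective by the maximum principle, and so invertible. Eliminating $\dot u$ and $\dot W$ leaves the operator
\[
 L(\dot\rho,\dot\lambda)=\frac{\rho_*}{2\Lambda_*}\,\dot E,
\]
which is Fredholm of index $0$. It suffices to prove that $L$ is onto. Linearising \eqref{eq:E} and using \eqref{eq:static}, we find
\begin{equation}\label{eq:Edot}
 \tfrac12\dot E=\frac{\dot\rho_r}{\rho_*}+\Lambda_*\beta+\dot\Lambda+\frac{x^2\beta-x(1-x^2)\beta_x-\dot K}{1-x^2}.
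\end{equation}

\subsection{Triangular structure}

For even $l\ge0$, let $\mathcal P_l$ be the even polynomials in $x$ of degree at most $l$, and let
\[
 \rho^{(l)}=2^{-l}B_0\,r^{-l-1}\sin\big((l+1)\theta\big),\qquad \chi=\frac{\log(D_*/B_0^2)}{1-x^2}.
\]
For $\dot\rho=\rho^{(l)}$, the function $\beta(r,\cdot)$ lies in $\mathcal P_l$. Its $x^l$ coefficient is
\begin{equation}\label{eq:beta}
 \beta_l(r)=\frac{B_0\,r^{-l}}{r^2-m^2},\qquad\beta_l(1)=1 .
\end{equation}

\begin{lem}\label{lem:tri}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\dot\rho=0$ and $\dot\lambda=1$, then $\dot E$ is a non-zero constant.
\item If $\dot\rho=\rho^{(l)}$ and $\dot\lambda=0$, then $\dot E\in\mathcal P_l\oplus\R\chi$.
\item For $l=0$, the coefficient of $\chi$ in \textup{(ii)} is non-zero.
\item For $l\ge2$, the coefficient $d_l$ of $x^l$ in \textup{(ii)} satisfies
\[
 \tfrac12d_l=-2(l+1)+\Lambda_*+\dot\Lambda_l,
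\]
where $\dot\Lambda_l$ is the $x^l$ coefficient of $\dot\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
When $a=0$, the parameter $\lambda$ appears only in $\Lambda$. This gives (i).

Separating variables in \eqref{eq:lin} shows that $\dot u$ and $\dot W$ lie in $\mathcal P_l$ for each $r$. Hence $\dot\Lambda,\dot q\in\mathcal P_l$. Write $D=|\nabla\rho|^2$. By \eqref{eq:gshell},
\[
 D\,K_x=\tfrac12D_x-q\rho\rho_x,
\]
and $K_*$ is constant. So
\begin{equation}\label{eq:P}
 D_*\dot K_x=P:=\tfrac12\dot D_x-(q\rho\rho_x)^{\textstyle\cdot},
\end{equation}
and $P$ is an odd polynomial of degree at most $l+1$. Divide to get $P=D_*Q+c_lx$, where $Q$ is odd of degree at most $l-1$. Then $\dot K$ is an element of $\mathcal P_l$ plus $-(c_l/8m^2)\log(D_*/B_0^2)$.

At $x=\pm1$ the logarithm vanishes, and $\dot K=\beta$ because $\gamma=0$ there. The polynomial part of the last numerator in \eqref{eq:Edot} is therefore divisible by $1-x^2$. This proves (ii), and shows that $\chi$ has coefficient $c_l/4m^2$. Both $\dot\rho_r/\rho_*$ and the last term in \eqref{eq:Edot} contribute $-(l+1)$ to the $x^l$ coefficient, while $\dot K$ contributes nothing. This proves (iv).

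For (iii), note that $\rho^{(0)}$ is a multiple of the derivative of $(r-\mu/r)\sin\theta$ in $\mu$ at $\mu=m^2$. For this $\rho$, the solution $u$ is radial, with
\[
 u_r(1)=\frac{-\log N}{(1-\mu)\,j(\mu)},\qquad j(\mu)=\int_1^\infty\frac{dr}{r^2-\mu}.
\]
Consequently $\frac12D_x-q\rho\rho_x=\big((\log N)^2j(\mu)^{-2}-4\mu\big)x$. The coefficient of $x$ has strictly negative derivative in $\mu$, so $c_0\ne0$.
\end{proof}

\subsection{The diagonal entries}

Fix an even $l\ge2$ and take $\dot\rho=\rho^{(l)}$. We use $\xi$ as the radial variable. Primes denote $\xi$-derivatives, and integrals are over $(\xi_0,\infty)$. Let
\[
 \mathcal L\phi=\big((\xi^2-1)\phi'\big)'-l(l+1)\phi .
\]
Let $y$ and $\eta$ be the decaying solutions of
\begin{equation}\label{eq:yeta}
 \mathcal Ly=0,\qquad(\xi^2-1)\eta''+4(\xi-1)\eta'=l(l+3)\eta,\qquad y(\xi_0)=\eta(\xi_0)=1 .
\end{equation}
Both are positive and decreasing, and so $\eta$ is convex.

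Let $-\psi$ and $w$ be the $x^l$ coefficients of $\dot u$ and $\dot W$. Since $u_*'=1/(\xi^2-1)$, equations \eqref{eq:lin} give
\begin{equation}\label{eq:odes}
 \mathcal L\psi=\beta_l',\qquad\Big((\xi+1)^4\big(w'+(3\beta_l+4\psi)W_*'\big)\Big)'=\frac{l(l+3)(\xi+1)^4}{\xi^2-1}\,w,
\end{equation}
with $\psi=w=0$ at $\xi_0$. As $\beta_l'<0$, the maximum principle gives $\psi\ge0$. Also $\psi=O(\xi^{-l-1})$ and $\psi'=O(\xi^{-l-2})$, so no boundary terms at infinity arise below. Define the positive numbers
\[
 I=\int\beta_l|y'|,\qquad\tilde I=\int\beta_l|\eta'|,\qquad J=\int(3\beta_l+4\psi)|\eta'| .
\]
Multiply the equations in \eqref{eq:odes} by $y$ and $\eta$ respectively, and integrate by parts. At $\xi_0$ this yields
\begin{equation}\label{eq:flux}
 -\frac{\psi'}{u_*'}=I-1,\qquad\frac{w'}{W_*'}=J-3 .
\end{equation}
By \eqref{eq:static} it follows that $\dot\Lambda_l=\frac{2m}{B_0}\big((2-m)(J-3)+2(1-I)\big)$. Lemma~\ref{lem:tri}(iv) then gives
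\begin{equation}\label{eq:dl}
 \frac{B_0}{4m}\,d_l=-\frac{(l+1)B_0}m+(2-m)(J-2)-2I .
\end{equation}

\begin{lem}\label{lem:diag}
For every $m\in(0,1)$ and every even $l\ge2$ we have $I\le\frac12$ and $d_l<0$.
\end{lem}

\begin{proof}
In the variable $r$ we have $\mathcal L\phi=B_*^{-1}(r^2B_*\phi_r)_r-l(l+1)\phi$. By \eqref{eq:beta},
\[
 B_*\,\mathcal L\beta_l=-2B_0\Big(\frac{r^{1-l}}{r^2-m^2}\Big)_r>0 .
\]
Hence $\beta_l\le y$, and $I\le\int y|y'|=\frac12$. Clearly $\tilde I\le1$.

Next we bound $\eta$. It solves
\[
 \eta_{rr}+\Big(\frac4r+\frac{6m^2/r-8m}{r^2-m^2}\Big)\eta_r=\frac{l(l+3)}{r^2}\,\eta .
\]
The second fraction in the bracket is negative, so $r^{-l-3}$ is a subsolution. Thus $|\eta_r(1)|\le l+3$, which is the same as $(\xi_0-1)|\eta'(\xi_0)|\le(l+3)N$. Convexity gives $(\xi-\xi_0)|\eta'|\le1-\eta$ and $|\eta'|\le|\eta'(\xi_0)|$. Therefore
\begin{equation}\label{eq:etabound}
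 l\eta+(\xi-1)|\eta'|\le l+(l+3)N .
\end{equation}

The main step is an identity for $J$. Integrating $\mathcal L\psi=\beta_l'$ and using \eqref{eq:flux} gives
\begin{equation}\label{eq:mass}
 l(l+1)\int\psi=I .
\end{equation}
By \eqref{eq:yeta}, $\mathcal L\eta=2l\eta+(4-2\xi)\eta'$. Green's formula and \eqref{eq:flux} give
\[
 \int\psi\,\mathcal L\eta=\int\eta\,\beta_l'+(\xi_0^2-1)\psi'(\xi_0)=\tilde I-I .
\]
Rearranging, $2\int\psi|\eta'|=I-\tilde I+2\int\psi\,\big(l\eta+(\xi-1)|\eta'|\big)$. Hence
\[
 J=\tilde I+2I+4\int\psi\,\big(l\eta+(\xi-1)|\eta'|\big).
\]
By \eqref{eq:etabound}, \eqref{eq:mass}, $I\le\frac12$ and $l\ge2$, we obtain
\[
 J\le1+2I+\frac{2\,(l+(l+3)N)}{l(l+1)}\le2I+\frac53+\frac53N .
\]

Insert this in \eqref{eq:dl}, and use $B_0/m\ge2(1-m)$ and $(2-m)N\le2(1-m)$. The result is
\[
 \frac{B_0}{4m}\,d_l\le-6(1-m)+2I(1-m)-\frac{2-m}3+\frac{10}3(1-m)<0 .\qedhere
\]
\end{proof}

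\begin{prop}\label{prop:inv}
The operator $D_\Phi\F(\Phi_*,0)$ is invertible.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:tri} and \ref{lem:diag} and induction on $l$, the map $(\dot\rho,\dot\lambda)\mapsto\dot E$ takes $\operatorname{span}\{\rho^{(0)},\rho^{(2)},\dots,\rho^{(l)}\}\times\R$ onto $\mathcal P_l\oplus\R\chi$. So the range of $L$ contains all trigonometric polynomials in $C^{1,\alpha}_{\rm odd}$. The range is closed, and hence contains $C^{2,\alpha}_{\rm odd}$.

At the static solution, $s=B_0s_1$. By \eqref{eq:model}, every $f\in C^{1,\alpha}_{\rm odd}$ has the form $\mathcal B\dot\rho+c\sin\theta$. By \eqref{eq:split} and Lemma~\ref{lem:gain}, $f-L(\dot\rho,0)\in C^{2,\alpha}_{\rm odd}$. Thus $f$ is in the range of $L$. Since $L$ is onto and has index $0$, it is invertible.
\end{proof}

\section{The shape of slowly rotating shells}\label{sec:shape}

The map $\F$ depends on $a$ only through $b=a^2$, so the local curve given by Proposition~\ref{prop:inv} is analytic in $b$. In this section dots denote derivatives in $b$ along this curve at $b=0$. We use the notation of the last section with $l=2$.

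\begin{prop}\label{prop:oblate}
The length of the equator divided by the length of a closed meridian is $1+c_*a^2+O(a^4)$, with $c_*>0$.
\end{prop}

\begin{proof}
First vary $b$ with $\rho$ and $\lambda$ fixed. The source term in \eqref{eq:u} is then a positive radial function times $1-x^2$. So the $x^2$ coefficient $\phi$ of $\partial_bu$ satisfies $\mathcal L\phi<0$, and therefore $\phi\ge0$. Put $p=2\phi'/u_*'\ge0$ at $\xi_0$. As in \eqref{eq:flux}, the $x^2$ coefficient of $\partial_bW_r/W_{*r}$ on the shell is $-4\int\phi|\eta'|\le0$. Writing $[\,\cdot\,]_2$ for the $x^2$ coefficient, we get
\begin{equation}\label{eq:force}
 [\partial_b\Lambda]_2\le-\frac{2m}{B_0}\big(p+(2-m)B_0^2\big),\qquad\Big[\frac{\partial_bq}{q_*}\Big]_2=p+(2-m)^2B_0^2 .
\end{equation}

The proof of Lemma~\ref{lem:tri} shows that $\partial_bE\in\mathcal P_2\oplus\R\chi$. Hence $\dot\rho\in\operatorname{span}\{\rho^{(0)},\rho^{(2)}\}$, and on the shell $\beta=b_0+b_2x^2$ for some constants $b_0,b_2$. The total derivative of $E$ vanishes and $\chi$ is not a polynomial, so $\dot K$ has no logarithmic term. Thus $\dot K=k_0+k_2x^2$, and $k_0+k_2=b_0+b_2$ by the condition at the poles. The equator has length $2\pi\rho(1,\pi/2)/N$ and a closed meridian has length $\int_\T e^K d\theta/N$. Therefore
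\[
 c_*=b_0-\big(k_0+\tfrac12k_2\big)=\tfrac12k_2-b_2 .
\]

Let $\delta=-B_0d_2/4m>0$. The $x^2$ coefficient of the equation is $d_2b_2+2[\partial_b\Lambda]_2=0$. By \eqref{eq:force}, $b_2<0$ and
\begin{equation}\label{eq:b2}
 \delta\,|b_2|\ge p+(2-m)B_0^2 .
\end{equation}
To find $k_2$ we compare the $x^3$ coefficients in \eqref{eq:P}. The $x^4$ coefficient of $\frac12\dot D$ is $6B_0b_2$, and
\[
 [\dot q/q_*]_2=2(I-1)b_2+p+(2-m)^2B_0^2 .
\]
So $-8m^2k_2=24B_0b_2+4m^2\big([\dot q/q_*]_2+4b_2\big)$. With \eqref{eq:b2} this gives
\[
 4c_*=\Big(\frac{6B_0}{m^2}+6+2I\Big)|b_2|-p-(2-m)^2B_0^2\ \ge\ \Big(\frac{6B_0}{m^2}+6+2I-(2-m)\delta\Big)|b_2| .
\]

Put $\varepsilon=1-m$. By \eqref{eq:dl}, $J>0$ and $I\le\frac12$,
\[
 (2-m)\delta\le\frac{6B_0}m+2(1+\varepsilon)^2+2I+\varepsilon .
\]
Also $6B_0/m^2-6B_0/m\ge12\varepsilon^2$. Hence $4c_*\ge(10\varepsilon^2-5\varepsilon+4)|b_2|>0$.
\end{proof}

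\section{Uniform regularity and compactness}\label{sec:reg}

It remains to verify hypothesis (c). Let $\mathcal E_n$ be the set of zeros of $\F$ at which the minimum in \eqref{eq:alt} is at least $1/n$. The infimum of $B$ is taken over $\overline\D$, and the others over the shell.

\begin{lem}\label{lem:smooth}
At every zero of $\F$, the functions $\rho,u,W$ are smooth up to $r=1$. Each set $\mathcal E_n$ is compact.
\end{lem}

\begin{proof}
Every zero lies in some $\mathcal E_n$, and all bounds below are uniform on $\mathcal E_n$. Since $v^2<1$ at the equator, $|a|\le n$. For $0\le\theta\le\pi$ we have $\rho_r\ge\rho S\ge n^{-2}\sin\theta$ on the shell. Near the poles $|\rho_\theta|\ge1/2n$, by the $C^2$ bound on $\rho$. Hence $|\nabla\rho|$ and $|s|$ are bounded below, and by \eqref{eq:symbol} so is $|1+2A\bar G|$.

Suppose that $\rho,u,W$ are bounded in $C^{k+1,\alpha}$ near $r=1$, as is true for $k=1$. By Lemma~\ref{lem:gain}, so are $A$ and $C$. Differentiating \eqref{eq:RH} along the circle gives
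\[
 \Re\big((1+2A\bar G)\,G_\theta\big)=-A_\theta|\nabla\rho|^2-C_\theta\in C^{k,\alpha}.
\]
The function $G_\theta/\zeta$ extends to a bounded holomorphic function in $\D$. By \eqref{eq:schauder}, $\rho$ is bounded in $C^{k+2,\alpha}$. The right-hand sides of \eqref{eq:field} are then bounded in $C^{k,\alpha}$, so $u$ and $W$ are bounded in $C^{k+2,\alpha}$. Smoothness follows by induction.

These right-hand sides are also bounded in $C^{1,\alpha}_{9/2}$ and $C^{1,\alpha}_5$. By \eqref{eq:iso}, $u-u_*$ and $W-W_*$ are bounded in $C^{3,\alpha}_{3/4}$ and $C^{3,\alpha}_{11/4}$. The Arzel\`a--Ascoli theorem shows that $\mathcal E_n$ is relatively compact. Its defining inequalities pass to the limit and keep the limit in $\U$, so it is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:inv} and the analytic implicit function theorem, the zeros of $\F$ near $(\Phi_*,0)$ form a curve $(\Phi(a),a)$ which is analytic in $a^2$. By Lemma~\ref{lem:phys} they are smooth rigid shells. By \eqref{eq:param}, $\Omega$ is an odd analytic function of $a$ with non-zero derivative at $0$, so it can serve as the parameter. Also $\omega/\Omega=2\lambda/(1+2\lambda)$, and inserting $\lambda_*$ gives (i).

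Conversely, the derivation in Section~\ref{sec:prelim} shows that the data of a rigid shell with $\Omega\ne\omega$ satisfy $\F=0$ whenever they lie in $\U$. This gives (ii). Part (iii) is Proposition~\ref{prop:oblate}.

The static shell has energy density $(1-N)/(4\pi R_0)$ and pressure $(1-N)^2/(16\pi NR_0)$. The pressure is less than the density exactly when $N>1/5$. The components of $\Theta$ depend continuously on $(\Phi,a)$ in the supremum norm, so (iv) follows for small $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Propositions~\ref{prop:fred} and \ref{prop:inv} and Lemma~\ref{lem:smooth} verify the hypotheses of Theorem~\ref{thm:abs}. Leaving every $\mathcal E_n$ for good is exactly \eqref{eq:alt}, and Lemma~\ref{lem:phys} shows that the curve consists of rigid shells.

It remains to prove that $\lambda>0$. At a pole, \eqref{eq:gshell} gives $g|\nabla\rho|^2=u_r^2$, so \eqref{eq:E} becomes
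\[
 u_r^2=\Lambda^2-2\Lambda S>\Lambda^2 .
\]
By continuity along the curve, $u_r>|\Lambda|$ there. Hence $-\lambda W_r=2u_r+\Lambda>0$ at the pole. Since $W_r<0$ by the Hopf lemma, $\lambda>0$.
\end{proof}

\begin{rk}\label{rk:law}
The rotation law can be prescribed freely near the rigid one. Let $f(\theta)$ be a small smooth even function, and ask that the eigenvector in \eqref{eq:rigid} have angular velocity $\omega+N^2a(1+f)$. The only change is that $v=a\rho(1+f)$ and
\[
 \Lambda=-\frac{\lambda(1+v^2)}{1+f}\,W_r-2u_r .
\]
Proposition~\ref{prop:inv} applies with $f\in C^{2,\alpha}$ as a further parameter. It gives a shell with flat interior for each small $(a,f)$.
\end{rk}

\end{document}
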